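\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The oscillator Racah algebra in Jacobi coordinates]{The oscillator Racah algebra, Jacobi coordinates,\\ and the Lie algebra $\mathfrak{sl}_{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cramp\'e, van de Vijver and Vinet showed that certain explicit elements of the oscillator Racah algebra $\mathcal{R}_n(\mathfrak{h})$ generate $\mathfrak{sl}_{n-1}$. A short proof of this theorem is given. In Jacobi coordinates these elements turn out to be the Jordan--Schwinger generators of $\mathfrak{sl}_{n-1}$. The argument is the same for every $n$, and it uses neither Serre's theorem nor the commutation relations of $\mathcal{R}_n(\mathfrak{h})$.
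\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the oscillator Racah algebra $\mathcal{R}_n(\mathfrak{h})$, which is generated by the intermediate Casimir elements of $n$ copies of the oscillator algebra $\mathfrak{h}$. We give a simple proof of the main theorem of Cramp\'e, van de Vijver and Vinet \cite[Theorem 3.3]{CVV}, which embeds $\mathfrak{sl}_{n-1}$ into $\mathcal{R}_n(\mathfrak{h})$. Their generators and normalizations are kept unchanged.

Racah algebras describe the recoupling of tensor products. The first one came from the $6j$-symbols of $\mathfrak{su}(2)$ \cite{GZ}, and its higher rank versions are surveyed in \cite{DIVV}. For the oscillator algebra the recoupling of three factors was treated by Van der Jeugt \cite{VdJ}. That of four factors was treated by Zhedanov \cite{Zhedanov}, who found Krawtchouk polynomials in two variables. Genest, Vinet and Zhedanov \cite{GVZ} obtained the multivariate Krawtchouk polynomials as matrix elements of rotations acting on oscillator states. The embedding of \cite{CVV} explains why the same polynomials occur in both settings.

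The proof in \cite{CVV}, which is the only earlier one that we know, begins by computing the double commutators of the intermediate Casimir elements. The Chevalley--Serre relations are then verified for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ by direct calculations, several of which are left to the reader. An induction carries these relations to every $n$. Serre's theorem then yields a homomorphism, and the simplicity of $\mathfrak{sl}_{n-1}$ shows that it is injective.

We shall need none of these steps. Regard the central elements of the $n$ copies of $\mathfrak{h}$ as masses. When two clusters of oscillators are joined, their normalized Casimir elements add, up to the number operator of their relative motion. Two applications of this identity show that each raising or lowering generator of \cite{CVV} is the product of one creation operator and one annihilation operator. Its commutation relations are then those of a matrix unit.

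The ingredients are classical. Jacobi coordinates come from the $n$-body problem, and the identity just described is an operator form of K\"onig's decomposition of the kinetic energy. The realization of $\mathfrak{gl}_m$ by boson bilinears is due to Jordan \cite{Jordan} and Schwinger \cite{Schwinger}. Relative coordinates have also been used for the oscillator algebra itself. Ballesteros and Herranz \cite[Section 4.1]{BH} wrote the two-particle Casimir function as a product of two linear factors, which is Lemma \ref{Konig} below for two sites in a Poisson realization. Tarlini \cite[Section 5]{Tarlini} used relative creation operators to decompose tensor products for a $q$-deformation of $\mathfrak{h}$. Our contribution is to identify the generators of \cite{CVV} in these terms and to deduce the theorem from this identification.

Section \ref{sectiondef} contains the definitions and two lemmas. In Section \ref{mainsection} we prove the theorem. We then recover the structure of the Lie algebra generated by the intermediate Casimir elements, and we extend the theorem to arbitrary coupling trees. Some closing remarks are made in Section \ref{conclusion}.

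\section{The oscillator Racah algebra and Jacobi coordinates}\label{sectiondef}

Let $\mathfrak{h}$ be the real Lie algebra with basis $A_0$, $A_+$, $A_-$, $a$, in which $a$ is central and
\[
[A_-,A_+]=a,\qquad [A_0,A_\pm]=\pm A_\pm .
\]
The element $aA_0-A_+A_-$ is central in the enveloping algebra $\mathcal{U}(\mathfrak{h})$.

Fix $n\geq 3$ and write $[k]:=\{1,\dots,k\}$. All subsets of $[n]$ below are non-empty. We abbreviate $\{i\}$ to $i$, and a disjoint union $K\cup L$ to $KL$. For $K\subset[n]$, let $A_{0,K}$, $A_{\pm,K}$ and $a_K$ be the elements of $\mathcal{U}(\mathfrak{h})^{\otimes n}$ obtained by summing the copies of $A_0$, $A_\pm$ and $a$ over the tensor factors in $K$.

\begin{definition}[\cite{CVV}]
The intermediate Casimir elements are
\[
Q_K:=a_KA_{0,K}-A_{+,K}A_{-,K},\qquad K\subset[n].
\]
The associative algebra that they generate is called $\mathcal{R}_n(\mathfrak{h})$.
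\end{definition}

The formulas of \cite{CVV} involve inverses and square roots of the $a_K$, so the scalars have to be extended. By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal{U}(\mathfrak{h})^{\otimes n}$ is free over its central subalgebra $\mathbb{R}[a_1,\dots,a_n]$. We extend scalars from this ring to $\mathbb{K}:=\mathbb{R}(a_1,\dots,a_n)$, and then to a field $\mathbb{F}\supset\mathbb{K}$ containing square roots of all the $a_K$. The signs of these roots will not matter.

We use the normalized elements
\[
X_K^\pm:=\frac{A_{\pm,K}}{a_K},\qquad q_K:=\frac{Q_K}{a_K}=A_{0,K}-a_KX_K^+X_K^- .
\]
The elements $q_1,\dots,q_n$ are central. The $X_K^\pm$ behave like centres of mass: for disjoint $K$ and $L$,
\begin{equation}\label{centre}
a_{KL}X^\pm_{KL}=a_KX_K^\pm+a_LX_L^\pm .
\end{equation}

\begin{lemma}\label{Konig}
If $K$ and $L$ are disjoint, then
\[
q_{KL}-q_K-q_L=\frac{a_Ka_L}{a_{KL}}\,(X_K^+-X_L^+)(X_K^--X_L^-).
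\]
\end{lemma}

\begin{proof}
The terms in $A_0$ cancel. By \eqref{centre}, the left-hand side multiplied by $a_{KL}$ is
\[
(a_K+a_L)(a_KX_K^+X_K^-+a_LX_L^+X_L^-)-(a_KX_K^++a_LX_L^+)(a_KX_K^-+a_LX_L^-).
\]
This equals $a_Ka_L(X_K^+X_K^-+X_L^+X_L^--X_K^+X_L^--X_L^+X_K^-)$.
\end{proof}

\begin{definition}
For $j,k\in[n-1]$, define the Jacobi coordinates, the reduced masses and the Jordan--Schwinger bilinears by
\[
B_k^\pm:=X_{[k]}^\pm-X_{k+1}^\pm,\qquad
\mu_k:=\frac{a_{[k]}a_{k+1}}{a_{[k+1]}},\qquad
E_{j,k}:=\mu_jB_j^+B_k^- .
\]
\end{definition}

\begin{lemma}\label{bosons}
We have $[B_j^-,B_k^+]=\delta_{jk}/\mu_k$ and $[B_j^\pm,B_k^\pm]=0$. The $E_{j,k}$ are linearly independent and have the brackets of the matrix units of $\mathfrak{gl}_{n-1}$:
\begin{equation}\label{gl}
[E_{i,j},E_{k,l}]=\delta_{jk}E_{i,l}-\delta_{il}E_{k,j}.
\end{equation}
\end{lemma}

\begin{proof}
The relations of $\mathfrak{h}$ give $[X_K^\pm,X_M^\pm]=0$ and
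\[
[X_K^-,X_M^+]=[X_M^-,X_K^+]=\frac{a_{K\cap M}}{a_Ka_M},\qquad a_\emptyset:=0 .
\]
This is $1/a_M$ if $K\subset M$, and $0$ if $K\cap M=\emptyset$. Hence $X_K^\pm-X_L^\pm$ commutes with $X_M^\mp$ whenever $M$ contains $K\cup L$ or is disjoint from it. For $j<k$, the set $[k]$ contains $[j+1]$ and the set $\{k+1\}$ is disjoint from it, so $[B_j^\pm,B_k^\mp]=0$. Also $[B_k^-,B_k^+]=1/a_{[k]}+1/a_{k+1}=1/\mu_k$.

The Leibniz rule now gives \eqref{gl}, as well as
\begin{equation}\label{dual}
[B_i^-,[E_{j,k},\mu_lB_l^+]]=\delta_{ij}\delta_{kl},
\end{equation}
which proves the linear independence.
\end{proof}

\section{Embedding of $\mathfrak{sl}_{n-1}$ by boson bilinears}\label{mainsection}

\subsection{The generators of $\mathfrak{sl}_{n-1}$}
The operators of \cite{CVV} are defined for $1\leq k\leq n-2$. Writing $Q_{k+1,k+2}$ for $Q_{\{k+1,k+2\}}$, they are
\begin{align*}
e_{k,k+1}&:=\lambda_k\bigl([Q_{[k+1]},[Q_{[k+1]},Q_{k+1,k+2}]]+a_{[k+1]}[Q_{[k+1]},Q_{k+1,k+2}]\bigr),\\
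e_{k+1,k}&:=\lambda_k\bigl([Q_{[k+1]},[Q_{[k+1]},Q_{k+1,k+2}]]-a_{[k+1]}[Q_{[k+1]},Q_{k+1,k+2}]\bigr),\\
h_k&:=2q_{[k+1]}-q_{[k+2]}-q_{[k]}-q_{k+1}+q_{k+2},
\end{align*}
where
\[
\lambda_k:=\bigl(4a_{[k]}a_{k+1}a_{k+2}a_{[k+1]}^2a_{[k+2]}\bigr)^{-1/2}.
\]

\begin{theorem}\label{main}
There are non-zero scalars $t_k\in\mathbb{F}$ such that, for $1\leq k\leq n-2$,
\begin{equation}\label{identification}
e_{k,k+1}=t_kE_{k,k+1},\qquad e_{k+1,k}=t_k^{-1}E_{k+1,k},\qquad h_k=E_{k,k}-E_{k+1,k+1}.
\end{equation}
Consequently these operators are Chevalley generators of a Lie algebra isomorphic to $\mathfrak{sl}_{n-1}$.
\end{theorem}

\begin{proof}
Lemma \ref{Konig} for the sets $[k]$ and $\{k+1\}$ reads
\begin{equation}\label{diagonal}
E_{k,k}=q_{[k+1]}-q_{[k]}-q_{k+1},\qquad k\in[n-1].
\end{equation}
This gives the formula for $h_k$. Summing \eqref{diagonal} shows that $q_{[k+1]}$ differs from $E_{1,1}+\dots+E_{k,k}$ by a central element. By \eqref{gl}, the map $D:=[q_{[k+1]},\,\cdot\,]$ therefore kills every $B_j^+B_j^-$. It has eigenvalue $1$ on $B_k^+B_{k+1}^-$ and eigenvalue $-1$ on $B_{k+1}^+B_k^-$.

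Next, \eqref{centre} gives
\[
X_{k+1}^\pm-X_{k+2}^\pm=B_{k+1}^\pm-\bigl(X^\pm_{[k+1]}-X^\pm_{k+1}\bigr)
=B_{k+1}^\pm-\frac{a_{[k]}}{a_{[k+1]}}B_k^\pm .
\]
So Lemma \ref{Konig} for the sets $\{k+1\}$ and $\{k+2\}$ yields
\[
Q_{k+1,k+2}\equiv-a_{k+2}\,\mu_k\bigl(B_k^+B_{k+1}^-+B_{k+1}^+B_k^-\bigr)\pmod{\ker D}.
\]
By definition, $e_{k,k+1}$ and $e_{k+1,k}$ are the elements $\lambda_ka_{[k+1]}^2(D^2\pm D)Q_{k+1,k+2}$. Hence
\begin{equation}\label{monomial}
e_{k,k+1}=c_kB_k^+B_{k+1}^-,\qquad e_{k+1,k}=c_kB_{k+1}^+B_k^-,
\end{equation}
with $c_k:=-2\lambda_ka_{[k+1]}^2a_{k+2}\,\mu_k$. Inserting the value of $\lambda_k$, we find
\[
c_k^2=\mu_k^2\cdot\frac{a_{[k+1]}}{a_{[k]}a_{k+1}}\cdot\frac{a_{[k+1]}a_{k+2}}{a_{[k+2]}}=\mu_k\mu_{k+1}.
\]
Thus \eqref{identification} holds with $t_k:=c_k/\mu_k$.

Finally, put $d_1:=1$ and $d_{k+1}:=t_kd_k$. By Lemma \ref{bosons}, sending the $(j,k)$ matrix unit to $(d_k/d_j)E_{j,k}$ defines an injective Lie algebra homomorphism on $\mathfrak{gl}_{n-1}(\mathbb{F})$. By \eqref{identification} it takes the standard Chevalley generators of $\mathfrak{sl}_{n-1}$ to $e_{k,k+1}$, $e_{k+1,k}$ and $h_k$.
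\end{proof}

The last step shows that the conclusion holds over every subfield of $\mathbb{F}$, in particular over $\mathbb{R}$ and over $\mathbb{K}$. The rest of the paper is not needed for the theorem.

\subsection{The Lie algebra generated by the Casimir elements}
Following \cite{CVV}, write $\mathcal{R}_n(\mathfrak{h},[\,])$ for the Lie algebra over $\mathbb{K}$ generated by all the $Q_K$. We recover \cite[Corollary 3.4]{CVV}, with a basis that involves no square roots.

\begin{corollary}\label{structure}
The $E_{j,k}$ and $Q_1,\dots,Q_n$ form a basis of $\mathcal{R}_n(\mathfrak{h},[\,])$. Therefore
\[
\mathcal{R}_n(\mathfrak{h},[\,])\cong\mathfrak{gl}_{n-1}(\mathbb{K})\oplus\mathbb{K}^n\cong\mathfrak{sl}_{n-1}(\mathbb{K})\oplus\mathbb{K}^{n+1}.
\]
\end{corollary}

\begin{proof}
Let $\mathfrak{g}$ and $Z$ be the $\mathbb{K}$-spans of the $E_{j,k}$ and of the $Q_i$. The $Q_i$ are independent, since $A_{0,i}$ occurs only in $Q_i$. They are central, so $\mathfrak{g}\cap Z=0$ by \eqref{dual}, and $\mathfrak{g}\oplus Z$ is a Lie algebra.

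Let $V^\pm$ be the space of $\mathbb{K}$-linear combinations of $X_1^\pm,\dots,X_n^\pm$ whose coefficients sum to zero. It has dimension $n-1$ and contains every difference $X_K^\pm-X_L^\pm$. The $B_k^\pm$ are independent by Lemma \ref{bosons}, so they form a basis of $V^\pm$. Lemma \ref{Konig} now shows that $q_{KL}-q_K-q_L\in\mathfrak{g}$. By induction on $|K|$, every $Q_K$ lies in $\mathfrak{g}\oplus Z$.

Conversely, $\mathcal{R}_n(\mathfrak{h},[\,])$ contains $Z$, and it contains the $E_{k,k}$ by \eqref{diagonal}. It also contains $e_{k,k+1}/\lambda_k$ and $e_{k+1,k}/\lambda_k$, which by \eqref{monomial} are non-zero $\mathbb{K}$-multiples of $E_{k,k+1}$ and $E_{k+1,k}$. These elements generate $\mathfrak{g}\oplus Z$.
\end{proof}

\subsection{Other coupling trees}
The generators above belong to the chain $[2]\subset[3]\subset\dots\subset[n]$. In \cite[Section 3.4]{CVV} the theorem is also asserted for every other order of coupling, and our proof covers this case.

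Take a rooted tree with leaves $\{1\},\dots,\{n\}$ in which every other vertex is the disjoint union of a left child and a right child. Call these $n-1$ other vertices nodes. For a node $S$ with left child $K$ and right child $L$, and for any node $T$, put
\[
B_S^\pm:=X_K^\pm-X_L^\pm,\qquad \mu_S:=\frac{a_Ka_L}{a_S},\qquad E_{S,T}:=\mu_SB_S^+B_T^- .
\]
If $S$ is not the root, let $P$ be its parent and $M$ its sibling. The generators attached to $S$ in \cite{CVV} are
\begin{align*}
e_S&:=\lambda_S\bigl([Q_S,[Q_S,Q_{LM}]]+a_S[Q_S,Q_{LM}]\bigr),\\
f_S&:=\lambda_S\bigl([Q_S,[Q_S,Q_{LM}]]-a_S[Q_S,Q_{LM}]\bigr),
\end{align*}
where $\lambda_S:=(4a_Ka_La_Ma_S^2a_P)^{-1/2}$.

\begin{proposition}\label{trees}
We have $e_S=t_SE_{S,P}$ and $f_S=t_S^{-1}E_{P,S}$ for some non-zero $t_S\in\mathbb{F}$. Over $\mathbb{F}$ these operators generate a copy of $\mathfrak{sl}_{n-1}$, which is the same for all trees.
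\end{proposition}

\begin{proof}
Two distinct nodes can be named $S$ and $T$ in such a way that $T\not\subset S$. Then each child of $T$ contains $S$ or is disjoint from it. This is the only property of the chain used in the proof of Lemma \ref{bosons}, so that lemma holds with nodes as indices.

By Lemma \ref{Konig}, $E_{S,S}=q_S-q_K-q_L$. Hence $q_S$ differs from $\sum_{T\subset S}E_{T,T}$ by a central element. By \eqref{centre},
\[
X_L^\pm-X_M^\pm=\varepsilon B_P^\pm-\frac{a_K}{a_S}B_S^\pm ,
\]
where $\varepsilon=1$ if $S$ is a left child and $\varepsilon=-1$ otherwise. The calculation in Theorem \ref{main}, with $K$, $L$, $M$ in place of $[k]$, $\{k+1\}$, $\{k+2\}$, now gives
\[
e_S=cB_S^+B_P^-,\qquad f_S=cB_P^+B_S^-,\qquad c=-2\varepsilon\lambda_Sa_S^2a_M\mu_S ,
\]
and $c^2=\mu_S\mu_P$. Take $t_S:=c/\mu_S$.

Any two nodes are joined by a path of nodes. Commutators along such paths produce every $E_{S,T}$ with $S\neq T$. So the $e_S$ and $f_S$ generate the derived algebra $\mathfrak{sl}_{n-1}(\mathbb{F})$ of the span of the $E_{S,T}$. This span does not depend on the tree, because the $B_S^\pm$ form a basis of the space $V^\pm$ in the proof of Corollary \ref{structure}.
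\end{proof}

\section{Conclusion}\label{conclusion}

The copy of $\mathfrak{sl}_{n-1}$ found in \cite{CVV} is the Jordan--Schwinger algebra of the $n-1$ oscillators that remain when the centre of mass is removed. A coupling tree amounts to a choice of Jacobi coordinates. By Lemma \ref{bosons} the operators $\sqrt{\mu_S}\,B_S^\pm$ satisfy the canonical commutation relations for every tree, so those of two different trees are related by an orthogonal matrix. A recoupling is thus an orthogonal transformation of $n-1$ oscillators, which is the setting in which the multivariate Krawtchouk polynomials arise in \cite{GVZ}.

\end{document}
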